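\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sm}{\setminus}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\UU}{\mathrm{U}}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Int}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{$B_n$-generalized complex structures\\ in even dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a closed almost complex manifold of dimension $n=2m\geq 6$ with a class $a\in H^2(M,\R)$ such that $a^m>0$ admits a $B_n$-generalized complex structure. So does every closed almost complex $4$-manifold whose intersection form is indefinite of rank at least three.
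\end{abstract}

\section{Introduction}

Generalized complex structures were defined in \cite{Hit03,Gua11} as a common extension of symplectic and complex structures. They live only on almost complex manifolds, and a basic problem is to decide how much more their existence requires. Surgery has produced closed $4$-manifolds that are generalized complex without being symplectic or complex \cite{CG07,CG09}. In the other direction, Cavalcanti and Wensink \cite{CW26} have found almost complex $4$-manifolds with neither a stable generalized complex structure nor one of constant type.

Generalized geometry of type $B_n$, due to Baraglia \cite{Bar12} and developed by Rubio \cite{Rub13,Rub14}, works with the bundle $T\oplus T^*\oplus 1$, whose spinors are differential forms of no fixed parity. On a $3$-manifold, closed non-null real spinors are the $G_2^2$-structures of \cite{Rub13}. Those without a degree $0$ part are equivalent to cosymplectic structures, and exist only on mapping tori. Complex pure spinors lead to $B_n$-generalized complex structures, which include cosymplectic structures for $n$ odd and ordinary generalized complex structures for $n$ even. Porti and Rubio \cite{PR24} showed that the fibration over the circle is no longer needed once the type is allowed to change: every closed orientable $3$-manifold has a $B_3$-generalized complex structure. We know of no general existence theorem in even dimensions, where symplectic structures take the place of cosymplectic ones.

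A closed symplectic manifold of dimension $n=2m$ is almost complex and has a class $a\in H^2(M,\R)$ with $a^m>0$. These two conditions do not imply the existence of a symplectic form when $m=2$ \cite{Tau94}, and whether they do when $m\geq3$ is a well-known open problem. We prove that, for $m\geq 3$, they always imply the existence of a $B_n$-generalized complex structure (Theorem \ref{theo:main}). In dimension four the same conclusion holds for every almost complex manifold whose intersection form is indefinite of rank at least three (Theorem \ref{theo:four}), with no restriction on the fundamental group or the smooth structure. The structures we obtain are untwisted, and have type $0$ off a normal crossing divisor.

Section \ref{sec:spinors} gives a criterion for a spinor with logarithmic poles to define a $B_n$-generalized complex structure. Such spinors come from the theory of stable structures \cite{CG18,CKW22}. The odd components available in $B_n$-geometry let us use them with a generic divisor.

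In Section \ref{sec:plugs} we build a symplectic form outside a copy of $S^1\times D^{n-1}$, with a circle symmetry around it (Theorem \ref{theo:plugged}). The main tool is the theorem of Eliashberg and Murphy on Liouville cobordisms \cite{EM23}. The first step borrows from Gay and Kirby \cite{GK04} the idea of a cap with overtwisted boundary.

In Section \ref{sec:existence} we extend this form across $S^1\times D^{n-1}$ with a two-dimensional kernel, and use poles to make up for the kernel. The divisor is produced by Donaldson's method \cite{Don96,Aur97}, together with its one-parameter version from contact geometry \cite{IMP00,Moh13}. A degenerate form was treated by related means in \cite{ADK05}. We pass from local to global transversality through the Lov\'asz local lemma.

\section{$B_n$-generalized complex structures}
\label{sec:spinors}

\subsection{Pure spinors}

Let $M$ have dimension $n=2m$. A section of $(T\oplus T^*\oplus1)\otimes\C$ acts on a complex form $\varphi$, with even and odd parts $\varphi^\pm$, by
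$$(X+\xi+f)\cdot\varphi=i_X\varphi+\xi\wedge\varphi+f(\varphi^+-\varphi^-).$$
The pairing of spinors is $\la\varphi,\psi\ra=[\varphi^\top\wedge\psi]_{top}$, where $\top$ multiplies a $p$-form by $(-1)^{p(p-1)/2}$. A non-zero spinor is pure if its annihilator has dimension $n$. The spinor $(1+\eta)\wedge e^{\Omega}$ is pure for any complex $1$-form $\eta$ and $2$-form $\Omega$, and a non-zero limit of pure spinors is pure.

\begin{definition}[\cite{Rub14,PR24}]
A $B_n$-generalized complex structure is a line subbundle of $\bigwedge^\bullet T^*M\otimes\C$ whose local generators $\rho$ are pure, satisfy $\la\rho,\bar\rho\ra\neq0$, and satisfy $d\rho=v\cdot\rho$ for some local section $v$ of $(T\oplus T^*\oplus1)\otimes\C$. Its type at a point is the lowest degree occurring in $\rho$.
\end{definition}

For closed $\eta$ and $\Omega$, the spinor $(1+\eta)\wedge e^\Omega$ defines such a structure exactly when $\Ima\Omega+\frac i2\eta\wedge\bar\eta$ is symplectic. The second summand is what will make up for a two-dimensional kernel.

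\subsection{Spinors with logarithmic poles}

Put $q=m+3$ and $\nu_j=j+ij^2$ for $1\leq j\leq q$. Consider the space
$$V=\Big\{b\in\C^q\;\Big|\;\sum b_j=\sum\bar\nu_jb_j=0\Big\},$$
with the linear functions $\ell_j(b)=b_j$ and $\ell_0=\sum\nu_j\ell_j$. No three of the $\nu_j$ are collinear, so $\ell_0$ and any $m$ of $\ell_1,\dots,\ell_q$ are linearly independent on $V$. We can therefore fix $\eta\in V$ and $\Omega\in\bigwedge^2V$ such that $\psi=(1+\eta)\wedge e^\Omega$ satisfies
\begin{equation}\label{eq:generic}
\psi(\ell_I)\neq0\quad\text{and}\quad\psi(\ell_I,\ell_0)\neq0\qquad\text{for all } I\subset\{1,\dots,q\},\ |I|\leq m.
\end{equation}
Here the component of $\psi$ of the appropriate degree is evaluated on the functions listed. Each expression is a non-zero polynomial in $(\eta,\Omega)$, so a generic choice works.

Given numbers $z_j$, complex covectors $u_j$ and $\zeta$, and a real $2$-form $\kappa$, define
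\begin{equation}\label{eq:rho}
\rho=z_1\cdots z_q\;\psi(e)\wedge e^{i\kappa},\qquad e_j=\frac{u_j}{z_j}+\frac{\nu_j}{2}\,\zeta,
\end{equation}
where $\psi(e)$ is obtained by substituting $e_j$ for the $j$-th basis vector of $\C^q$. Each $e_j$ occurs at most once in a monomial, so $\rho$ is a polynomial in the data. In particular, it makes sense when some $z_j$ vanish.

\begin{lemma}\label{lemma:positive}
On a complex vector space of dimension $m$, let $u_j$ and $\zeta$ have type $(1,0)$ and let $\kappa$ be a semipositive $(1,1)$-form. Suppose that the $u_j$ with $z_j=0$ are linearly independent. Suppose also that either $\kappa$ is positive, or its kernel is a complex line on which every $u_j$ vanishes and $\zeta$ does not. Then $\la\rho,\bar\rho\ra\neq0$.
\end{lemma}

\begin{proof}
Write $\rho=\sum_p\varphi_p\wedge e^{i\kappa}$ with $\varphi_p$ of type $(p,0)$. Then
$$\la\rho,\bar\rho\ra=(-i)^m\sum_p\frac{2^{m-p}}{(m-p)!}\;i^{p^2}\varphi_p\wedge\bar\varphi_p\wedge\kappa^{m-p},$$
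and every term of the sum is non-negative. Let $I=\{j\mid z_j=0\}$ and $u_I=\bigwedge_{j\in I}u_j$. Up to sign and the factor $\prod_{j\notin I}z_j$, we have
$$\varphi_{|I|}=\psi(\ell_I)\,u_I,\qquad\varphi_{|I|+1}=u_I\wedge\sum_{j\notin I}\psi(\ell_I,\ell_j)\,e_j.$$
If $\kappa$ is positive, the term with $p=|I|$ is positive by \eqref{eq:generic}. If the kernel of $\kappa$ is spanned by $X$, the $p$-th term is positive exactly when $i_X\varphi_p\neq0$. Now $i_X\varphi_{|I|+1}$ is a non-zero multiple of $\psi(\ell_I,\ell_0)\,\zeta(X)\,u_I$, which does not vanish.
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $\nabla$ be a connection on a line bundle over $M$, let $\zeta$ be a complex $1$-form, and let $\kappa$ be a closed real $2$-form. Put
$$\nabla_j=\nabla-i\Ima(\nu_j\zeta).$$
Let $z_1,\dots,z_q$ be sections with nowhere dense zero sets, and define $\rho$ by \eqref{eq:rho} with $u_j=\nabla_jz_j$. If $\la\rho,\bar\rho\ra$ vanishes nowhere, then $\rho$ defines a $B_n$-generalized complex structure.
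\end{proposition}

\begin{proof}
In a local frame where $\nabla=d-iA$ we have
$$\frac{dz_j}{z_j}=e_j+iA-\frac{\bar\nu_j}{2}\bar\zeta.$$
So $\sum b_je_j=\sum b_j\,dz_j/z_j$ is closed for $b\in V$. Away from the zeros, $\rho$ is therefore a multiple of a closed pure spinor, and by continuity it is pure everywhere. It follows that the forms $v\cdot\rho$ make up a subbundle of constant rank. Since $d\rho$ lies in this subbundle on a dense set, it does so everywhere.
\end{proof}

\section{Symplectic forms with a plug}
\label{sec:plugs}

\subsection{Plugs}

Manifolds are oriented, and closed manifolds are connected unless they arise as zero sets. The coordinate on $S^1=\R/2\pi\Z$ is $t$.

\begin{definition}\label{def:plug}
Let $N\subset\Int N^+$ be concentric closed balls of dimension $2j-1\geq3$, and put $C=S^1\times N$ and $U=S^1\times N^+$. A \emph{plug} with core $C$ consists of
\begin{enumerate}
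\item a $1$-form $\lambda=\alpha+h\,dt$ on $U\sm C$, where $\alpha$ and $h$ are defined on $N^+\sm N$, the form $d\lambda$ is symplectic, and $h$ tends to $0$ at $N$;
\item an $S^1$-invariant almost complex structure on $U$ that is compatible with $d\lambda$ near $\partial U$.
\end{enumerate}
Let $L$ be a Hermitian line bundle on a closed manifold $M$ of dimension $2j$. A \emph{plugged form} for $L$ consists of a plug, an embedding $U\subset M$, and a unitary connection on $L|_{M\sm C}$ with curvature $-i\omega$. We require $\omega$ to be symplectic, and the connection to equal $d-i\lambda$ on $U\sm C$ in some unitary frame of $L|_U$.
\end{definition}

We shrink $N^+$ when convenient. A plugged form determines an almost complex structure on $M$ up to homotopy. The next property lets us pass from one dimension to the next.

\begin{definition}\label{def:extendable}
A plug is \emph{extendable} if there are exact symplectic manifolds $E$ and $X$ of dimension $2j$, each a product with $S^1$ and with an invariant primitive, such that the following hold.
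\begin{enumerate}
\item[(a)] $X$ is the completion of a compact Liouville domain, and $E$ is the union of $U\sm C$, a compact set, and a copy of the end of $X$. The primitives and circle actions agree.
\item[(b)] Truncate $C\cup E$ and $X$ along their common end and divide by $S^1$. This gives two stably complex manifolds with the same boundary. Their union $O$, with the orientation of the second reversed, is the boundary of a standard ball $B$, and its stable complex structure extends over $B$.
\item[(c)] $U\sm C$ contains $Y\times(-\infty,0]\times(D^2)^{j-2}$ with $\lambda=e^s\alpha_Y+\lambda_{st}$. Here $\alpha_Y$ is an overtwisted contact form on a closed $3$-manifold $Y$, and $\lambda_{st}$ is the standard primitive on a product of discs.
\end{enumerate}
\end{definition}

A Liouville cobordism is a compact exact symplectic manifold whose Liouville field enters along the negative boundary and exits along the positive one. After multiplying the primitive by a small constant and adding a piece of symplectization, we may prescribe the contact form on the positive boundary. We use the following results.

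\begin{enumerate}
\item[(A)] \cite[Theorem 1.1]{EM23}. Consider a connected almost complex cobordism of dimension $2d\geq4$ between non-empty closed contact manifolds, compatible with the contact structures. Suppose the negative boundary is overtwisted and, if $d=2$, that the positive one is too. Then it has a Liouville structure inducing the given contact structures, in the given homotopy class relative to the boundary.
\item[(B)] \cite{Eli89,BEM15}. Every almost contact structure is homotopic to an overtwisted contact structure. Overtwisted structures that are homotopic as almost contact structures are isotopic, by an isotopy in the class of the given homotopy. Both statements hold relative to a collar of the boundary.
\item[(C)] \cite[Theorem 1.1, Remark 1.2]{CMP19}. Let $\alpha_Y$ be an overtwisted contact form on a $3$-manifold. A contact manifold containing $(Y\times D^{2l},\alpha_Y+\lambda_{st})$ for balls $D^{2l}$ of arbitrarily large radius is overtwisted.
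\item[(D)] \cite{Eli90}, \cite[Chapter 13]{CE12}. In dimension $2d\geq6$, an almost complex handle of index at most $d$ attached to a contact boundary can be realized by a Weinstein handle, after a $C^0$-small isotopy of the attaching sphere.
\item[(E)] \cite{McD87}. Let $\alpha$ be a $1$-form near the boundary of a ball of odd dimension at least $3$. If $d\alpha$ extends to a $2$-form of maximal rank, then $\alpha$ extends to a $1$-form whose differential has maximal rank.
\end{enumerate}

We also need two facts about a submanifold $Z\subset Z'$ of dimension $2j$ that is the transverse zero set of a section of $L$.

\begin{lemma}\label{lemma:split}
Let $J$ be an almost complex structure on $Z'$, and let $Z$ be connected. Then $\chi(Z)-c_j(TZ'-L)[Z]$ is even. If it is zero, $J$ is homotopic to a structure for which $TZ'|_Z=TZ\oplus L$ is a complex splitting.
\end{lemma}

\begin{proof}
For dimensional reasons there is a complex embedding of $L|_Z$ in $TZ'|_Z$. This embedding and that of the normal bundle are sections of a bundle whose fibre is the Stiefel manifold of $2$-frames in $\R^{2j+2}$. They differ by a single obstruction in $H^{2j}(Z,\Z)$. Twice this obstruction is the difference of the Euler classes of the complementary subbundles.
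\end{proof}

Next, suppose that $Z$ has a plugged form $\omega$ for $L$, or simply a connection on $L|_Z$ with symplectic curvature, in which case $C=\emptyset$. Identify a neighbourhood of $Z$ with a disc bundle in $L$, and put $\mu=|z|^2/2$ on the fibres. Let $\Theta$ be the connection form on the circle bundle over $Z\sm C$, so that $\Theta=d\theta-\lambda$ over $U\sm C$. Let $\Theta'$ be a connection form over $Z$ that equals $d\theta$ over $U$, and take $\Theta'=\Theta$ if $C=\emptyset$. On the tube $T=\{\mu\leq\mu_0\}$, away from $Z$ and from the fibres over $C$, put
\begin{equation}\label{eq:tube}
\lambda'=-\Theta+\mu\Theta',\qquad\text{so that}\quad\lambda'=\lambda+(\mu-1)\,d\theta\ \text{ over }U\sm C.
\end{equation}
For small $\mu_0$, the form $d\lambda'=\omega+d(\mu\Theta')$ is symplectic and extends across $Z\sm C$. Its Liouville field differentiates $\mu$ to $\mu-1$, so it enters the tube. Trivialize $L$ on $Z'\sm Z$ by normalizing the section that defines $Z$. In this frame, the connection $d-i\lambda'$ extends smoothly across $Z\sm C$. To obtain a plugged form on $Z'$ we have to extend $\lambda'$ outside the tube.

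\subsection{Plugs on $4$-manifolds}

\begin{lemma}\label{lemma:model}
There is an extendable plug of dimension $4$ for which $U\sm C$ is the negative symplectization of an overtwisted $S^1\times S^2$.
\end{lemma}

\begin{proof}
Let $\Gamma=\Gamma_1\sqcup\Gamma_2\sqcup\Gamma_3$ be three circles. Let $P_-$ be the union of an annulus bounded by $\Gamma_1\sqcup\Gamma_2$ and a disc bounded by $\Gamma_3$. Let $P_+$ be the union of a disc bounded by $\Gamma_1$ and an annulus bounded by $\Gamma_2\sqcup\Gamma_3$. Give them Liouville forms that agree near $\Gamma$.

Let $K$ be a connected planar Liouville cobordism from $\Gamma$ to one circle. The completions $Q_\pm$ of $P_\pm\cup K$ are once-punctured tori. Removing the skeleton of $P_\pm$ from $Q_\pm$ leaves the same manifold $K^\circ$ for both signs. Define
$$E=S^1\times\big(Q_+\times(0,\infty)\ \cup\ K^\circ\times\R\ \cup\ Q_-\times(-\infty,0)\big),$$
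with last coordinate $h$ and primitive $\lambda_{Q_\pm}+h\,dt$.

The part of $E$ lying over $P_\pm$ with $|h|\leq1$ is, after rounding corners, the negative symplectization of $Y=S^1\times\Sigma$, where $\Sigma=P_+\cup P_-$ is a sphere. We take it as $U\sm C$. The function $h$ tends to $0$ at its end. The spheres $\{t\}\times\Sigma$ are convex with disconnected dividing set $\Gamma$, so $Y$ is overtwisted by Giroux's criterion \cite{Gir01}. This gives (c).

An invariant almost complex structure amounts, up to homotopy, to a nowhere zero vector field on the quotient by $S^1$. Along $\Sigma$ this field is $\partial_h$, which points outwards on $P_+$ and inwards on $P_-$. Its degree is $\pm\frac12(\chi(P_+)-\chi(P_-))=0$, so it extends over the ball. We have thus defined a plug.

The cores $a_\pm$ of the two annuli are non-separating in $Q_\pm$. Choose a diffeomorphism $\Psi:Q_-\to Q_+$, equal to the identity at infinity, such that $\Psi(a_-)$ meets $a_+$ transversely in one point. On a surface, the segment between two Liouville forms that agree at infinity consists of Liouville forms. By Moser's argument we may thus assume that $\Psi^*\lambda_{Q_+}-\lambda_{Q_-}=df$ with $f$ compactly supported. Put $X=Q_+\times T^*S^1$. Identify its end with the outer end of $E$ by the identity for $h>0$ and by $\Psi$ for $h<0$. Adding $d(\chi(h)f)$ to the primitive of $E$, for a cut-off function $\chi$ supported in $h\leq-2$, gives (a).

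The truncated quotient of $C\cup E$ is a cobordism from $Q_-$ to $Q_+$. It consists of a $2$-handle attached along $a_-$, which produces a disc, followed by a $1$-handle with belt circle $a_+$. So $O$ is the union of a thickened disc and a thickened punctured torus with $2$-handles attached on opposite sides along $a_+$ and $\Psi(a_-)$. Both pieces are balls, so $O=S^3$. Finally $\pi_3(\SO/\UU)=0$, which gives (b).
\end{proof}

\begin{proposition}\label{prop:four}
Let $(Z,J)$ be a closed almost complex $4$-manifold containing a closed connected embedded surface $F$ of genus $g$ with
\begin{equation}\label{eq:adjunction}
F\cdot F>0,\qquad 2g-2<F\cdot F-c_1(J)\cdot F.
\end{equation}
Then $Z$ has a plugged form for the line bundle dual to $F$, with an extendable plug, in the homotopy class of $J$.
\end{proposition}

\begin{proof}
Add trivial handles to $F$ until the second inequality becomes an equality. At least one handle is added. By Lemma \ref{lemma:split} we may assume that $F$ is a complex curve. Choose a connection on its normal bundle whose curvature is an area form, and form the tube $T$ with the primitive \eqref{eq:tube}.

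The last handle has a compressing disc $\Delta$, which meets $\partial T$ in a lift $\Lambda_0$ of a non-separating curve of $F$. Adding a closed $1$-form to the connection, we make $\Lambda_0$ Legendrian. Its contact framing is the framing given by $F$, and this is also the framing given by $\Delta$. A stabilization $\Lambda$ of $\Lambda_0$ therefore has Thurston--Bennequin number $-1$ with respect to $\Delta$.

The rotation number of $\Lambda$ with respect to $\Delta$ is then even, and we can make it zero as follows. Complex structures on $\R^4$ form a $2$-sphere, up to homotopy. Take a loop of almost complex structures along $F$, supported near a curve that crosses the non-separating curve once, with degree $l$ on the product of a transverse arc and the parameter interval. Insert this loop in a collar of $\partial T$. The homotopy class of $J$ on $Z$ is unchanged, and the rotation number changes by $\pm2l$.

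With these two numbers, $\Delta$ has the framing and the almost complex structure of the Lagrangian cocore of a Weinstein handle. So a neighbourhood of $\partial T\cup\Delta$ outside $T$ is a Liouville cobordism, compatible with $J$, from a contact manifold $Y'$ to $\partial T$. Here $Y'$ is the contact $(+1)$-surgery on $\Lambda$. It is overtwisted, because the annulus between $\Lambda$ and a push-off of $\Lambda_0$ closes up to an overtwisted disc.

Embed the manifold $U$ of Lemma \ref{lemma:model} in the remaining part of $Z$. Since $U$ retracts to a circle and $S^2$ is simply connected, we can homotope $J$ to agree with the plug on $U$. What is left is a connected cobordism from $\partial U$ to $Y'$ with both ends overtwisted. By (A), the form $\lambda'$ extends over it and over the negative symplectization $U\sm C$.
\end{proof}

\subsection{Plugs in higher dimensions}

A sutured cobordism is one whose negative and positive boundaries meet along their common boundary, the suture \cite[Section 2.1]{EM23}. The contact structures are assumed to agree near the suture. We deduce the case we need from the closed case (A).

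\begin{lemma}\label{lemma:sutured}
Let $W$ be a connected almost complex sutured cobordism of dimension $2d\geq6$ between connected contact manifolds $\Phi_-$ and $\Phi_+$. Suppose that $\Phi_-$ is overtwisted and diffeomorphic to $T^2\times D^{2d-3}$. Then the conclusion of (A) holds, with a Liouville structure that is a piece of the symplectization near the suture.
\end{lemma}

\begin{proof}
We use the vertical connected sum of \cite{CMP19}. In a Liouville cobordism from a sphere $S$ to a closed connected manifold $Y$, some trajectory of the Liouville field joins $S$ to $Y$, since the flow expands volume. A neighbourhood of it lies in the symplectization of a Darboux ball. The connected sum along this trajectory with the symplectization of a contact manifold $\Phi$ is a Liouville cobordism from $\Phi\#S$ to $\Phi\#Y$, and it is trivial near $\partial\Phi$. Let $S_{ot}$ be the overtwisted sphere homotopic to the standard one.

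Let $W_1$ be the complement in $W$ of a collar of $\partial W$. The collar is obtained from $\Phi_-\sqcup\partial W_1$ by attaching $T^2\times D^{2d-3}\times[-1,1]$ along its two ends. This amounts to handles of indices $1,2,2,3$.

Give $\partial W_1$ a contact structure by (B), and apply (A) to $W_1$ minus a ball, with negative boundary $S_{ot}$. The vertical sum with $\Phi_-$ realizes $W_1$ and the $1$-handle as a Liouville cobordism from $\Phi_-\#S_{ot}$ to $\Phi_-\#\partial W_1$. By (B), the first of these is $\Phi_-$. Attach the other three handles by (D), away from an overtwisted disc. The new positive boundary is overtwisted, so it is $\Phi_+\#S_{ot}$ by (B). Finally, (A) gives a Liouville structure on $S^{2d-1}\times[0,1]$ from $S_{ot}$ to the standard sphere. Its vertical sum with $\Phi_+$ completes the construction.
\end{proof}

\begin{proposition}\label{prop:step}
Let $(Z',J')$ be closed and almost complex, and let $Z\subset Z'$ be the transverse zero set of a section of $L$, connected and of dimension $2j\geq4$. Suppose that $Z$ has a plugged form for $L$ with an extendable plug, in a homotopy class $J$, and that $J'$ is homotopic to $J\oplus L$ along $Z$. Then $Z'$ has a plugged form for $L$ with an extendable plug, in the class of $J'$.
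\end{proposition}

\begin{proof}
We first build the new plug abstractly, and then place it in $Z'$. Let $T$ be the tube \eqref{eq:tube}, and let $E$, $X$, $O=\partial B$ be as in Definition \ref{def:extendable}.

\emph{The model.} Choose compact invariant Liouville domains $X_0\subset\Int X_1\subset X$ such that $X\sm X_0$ lies in the common end. Let $E_0$ be the complement of $X\sm X_0$ in $E$. In $X\times\C$, consider
$$\cD=X_1\times\{\mu_0\leq\mu\leq2-\mu_0\},$$
with its corners rounded invariantly under both circles. The Liouville field of $\lambda_X+(\mu-1)d\theta$ points out of $\cD$.

In $(X\times\C)\sm\Int\cD$, replace $X_0\times\{\mu\leq\mu_0\}$ by $E_0\times\{\mu\leq\mu_0\}$. The result $G$ is symplectic, and its Liouville field enters along the boundary
$$\Phi=\partial G\cong(O\sm N)\times T^2.$$
Attach the negative symplectization, and put $E'=G\cup(\Phi\times(0,1])$ and $X'=X\times\C$. Write $\lambda'$ for the primitive just used. The angle $\theta$ extends over $\Phi\times(0,1]$, and $\lambda'+d\theta$ is a smooth invariant primitive on all of $E'$. On the outer end it is the product primitive of $X'$.

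The function $h'=\lambda'(\partial_t)$ equals $h$ on $E_0\times\{\mu\leq\mu_0\}$. On $\Phi\times(0,1]$ it is the product of the bounded function $h'|_\Phi$ with the last coordinate. Hence $h'$ tends to $0$ at the inner end of $E'$.

The contact manifold $\Phi$ is overtwisted. Indeed, by (c) it contains $Y\times(-\infty,0]\times(D^2)^{j-2}\times S^1$ with the contact form
$$\alpha_Y+e^{-s}\lambda_{st}-(1-\mu_0)e^{-s}d\theta.$$
After rescaling the discs by $e^{-s/2}$, this region contains the product of $Y$, an arbitrarily large polydisc, and an annulus of arbitrarily large area. The annulus contains a large disc, on which the primitive differs from the standard one by an exact form. The Reeb flow of $\alpha_Y$ absorbs this difference, and (C) applies.

\emph{The embedding.} Take a ball $N_1$ slightly larger than $N$, such that $\Phi_-=(O\sm\Int N_1)\times T^2$ is overtwisted. Let $\Phi_+$ be the part of $\partial T$ over $Z\sm(S^1\times\Int N_1)$. These contact manifolds agree near their boundary.

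The ball $B$ is a thickening of the disc $N_1\subset\partial B$. So we can embed $B\times T^2$ in $Z'\sm\Int T$ in such a way that it meets $T$ exactly along $N_1\times T^2$. The closure $W$ of the complement of $T\cup(B\times T^2)$ is then a sutured cobordism from $\Phi_-$ to $\Phi_+$.

Along $O\times T^2$, the structures on $U\times\C$ and on $E'$ give a $T^2$-invariant almost complex structure, that is, a complex structure on $TO\oplus\R^3$. It represents the stable complex structure of $O$. By (b), and since $\pi_{2j-1}(\SO(2j+2)/\UU(j+1))$ is in the stable range, it extends to an invariant structure $J_B$ on $B\times T^2$. The union $T\cup(B\times T^2)$ deformation retracts to $T$, so $J'$ is homotopic to a structure that agrees with ours on this union. Thus $W$ is an almost complex sutured cobordism, and Lemma \ref{lemma:sutured} extends $\lambda'$ over it.

Now attach to $T\cup W$ the part of $\Phi\times(0,1]$ lying below $\Phi_-$, together with the part lying over $N_1\sm N$. This adds a collar. Hence $\lambda'$ is defined on the complement in $Z'$ of $Z$ and of a core
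$$C'\cong S^1\times\big((N\times D^2)\cup(B\times S^1)\big),$$
whose second factor is a ball. A punctured neighbourhood of $C'$ is the inner end of $E'$. Multiplying the normalized section of $L$ by $e^{-i\theta}$ gives a frame that extends over $C'$, and in which the connection form is $\lambda'+d\theta$. The invariant almost complex structure on the core is the product one on $C\times D^2$ and $J_B$ on the rest. We have obtained a plugged form in the class of $J'$.

\emph{Extendability.} We have checked (a). Property (c) holds because the new plug contains $(U\sm C)\times\{\mu\leq\mu_0\}$ with the primitive $\lambda+\mu\,d\theta$.

For (b), let $A$ be the truncated quotient of $C\cup E$. Up to collars, the truncated quotient of $C'\cup E'$ is $(A\times D^2)\cup(B\times S^1)$. Adding $(X_1/S^1)\times D^2$ gives
$$O'=(O\times D^2)\cup(B\times S^1)=\partial(B\times D^2).$$
On the first piece, the stable complex structure is the product of those of $O$ and $D^2$. On the second it is $J_B\oplus\C$. This is carried to the product structure of $B\times D^2$ by the unitary rotation that exchanges the tangent plane of $D^2$ with the stabilizing summand $\C$. Along $O\times S^1$ this is the rotation that rounds the corner. So the structure on $O'$ is the boundary of the product structure on the ball $B\times D^2$.
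\end{proof}

It remains to find submanifolds along which to apply these two propositions.

\begin{lemma}\label{lemma:flag}
Let $(M,J)$ be closed and almost complex of dimension $2m\geq6$, with a class $a\in H^2(M,\R)$ such that $a^m>0$. There are a line bundle $L$, closed connected submanifolds $Z_1\subset\dots\subset Z_m=M$, and almost complex structures $J_j$ on $Z_j$ for $j\geq 2$, with $J_m=J$, such that:
\begin{enumerate}
\item $Z_j$ is the transverse zero set of a section of $L$ on $Z_{j+1}$;
\item $J_{j+1}$ is homotopic to $J_j\oplus L$ along $Z_j$, for $j\geq2$;
\item $F=Z_1$ satisfies \eqref{eq:adjunction} in $(Z_2,J_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
After perturbing and scaling $a$, we may assume that $a=c_1(L_0)$. Let $\sigma_1,\dots,\sigma_{m-1}$ be sections of $L_0$ that vanish transversely along a surface $S$. Choose a ball $B_0\subset M$ that meets each component of $S$ in one disc. Let $e$ be a section of $L_0$ without zeros on $S\sm\Int B_0$. Put $L=L_0^l$ and $s_i=\sigma_i^l-\epsilon e^l$, with $\epsilon$ small, and perturb inside $B_0$ to get transversality. Outside $B_0$, the common zero set $F$ of the $s_i$ consists of $l^{m-1}$ parallel copies of $S\sm \Int B_0$.

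Inside $B_0$, the surface $F$ is the framed zero set of a map to $\R^{2m-2}$. We simplify it by Pontryagin's ambient surgery. First join its components along arcs. Then, as long as the genus is at least $2$, compress along a non-separating curve on which the quadratic form of the framing vanishes. Such a curve bounds an embedded disc in the complement of $F$, since $2m\geq6$, and the framing extends over the disc. Each surgery is realized by a change of the map inside $B_0$, because $S^{2m-3}$ is $2$-connected. In the end $F\cap B_0$ is connected, has genus at most $1$, and has $O(l^{m-1})$ boundary circles. So $F$ is connected and $|\chi(F)|=O(l^{m-1})$.

Perturb the sections away from $F$ so that each $Z_j=\{s_j=\dots=s_{m-1}=0\}$ is cut out transversely. Now treat $j=m-1,\dots,2$ in turn, working in $Z_{j+1}$ away from the zeros of $s_{j-1}$. Join the components of $Z_j$ by tubes. Then take connected sums with copies of $S^1\times S^{2j-1}$ or $S^2\times S^{2j-2}$ contained in small balls. These change $\chi(Z_j)$ by $\mp2$, and do not change $Z_{j-1}$ or the homology class of $Z_j$. So we can arrange the equality in Lemma \ref{lemma:split}, which defines $J_j$.

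In $Z_2$ we have $F\cdot F=l^ma^m>0$, and
$$F\cdot F-c_1(J_2)\cdot F=(m-1)\,l^ma^m-l^{m-1}c_1(J)\,a^{m-1}.$$
This exceeds $-\chi(F)$ when $l$ is large.
\end{proof}

Applying Proposition \ref{prop:four} to $Z_2$, and then Proposition \ref{prop:step} to each $Z_j\subset Z_{j+1}$, we obtain the following.

\begin{theorem}\label{theo:plugged}
A closed almost complex manifold of dimension $2m\geq6$ with a class $a\in H^2(M,\R)$ such that $a^m>0$ admits a plugged form.
\end{theorem}

\section{Existence of $B_n$-generalized complex structures}
\label{sec:existence}

Throughout this section, $M$ is closed of dimension $n=2m\geq4$ and has a plugged form for $L$. We construct the data of Proposition \ref{prop:criterion} on $L^k$, for $k$ large. Objects called fixed do not depend on $k$, and neither do the constants $C$.

\subsection{Collapsing the circles}

Since $d\alpha+dh\wedge dt$ is symplectic, $d\alpha$ has maximal rank and $dh$ is non-zero on its kernel. Let $R$ span this kernel, with $dh(R)>0$. The flow of $R$ preserves $d\alpha$.

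Take a sphere in $N^+\sm N$, concentric with $N$ and transverse to $\{h=0\}$. Let $\Gamma$ be its intersection with $\{h=0\}$, and let $\Gamma\times[0,5]\subset\{h=0\}$ be a collar on the outer side. For small $h_0>0$, the set $\{|h|\leq6h_0\}$ is swept out, near this collar, by the flow lines through $\{h=0\}$. The flow lines through $\Gamma$ form a wall, which cuts off an inner part of this set. Let $N_0$ be the union of $N$ and the points of the inner part with $|h|\leq h_0$.

Because $h$ tends to $0$ at $N$, the set $N_0$ is a compact neighbourhood of $N$. It is bounded by the wall and by two compact symplectic manifolds $P^0_\pm\subset\{h=\pm h_0\}$, each with boundary $\Gamma$. Put $P^s_\pm=P^0_\pm\cup(\Gamma\times[0,s])$ and $\tau=h/h_0$. Outside $N_0$, the flow gives coordinates $(x,\tau)$ on the region where
$$x\in P^0_\pm,\ 1<\pm\tau<6,\qquad\text{or}\qquad x\in\Gamma\times(0,5),\ |\tau|<6.$$
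In these coordinates $d\alpha$ is the pullback of the symplectic form of $P^5_\pm$. For $s=1,2,3$, let $N_s$ be the union of $N_0$ and the points with $x\in P^s_\pm$ and $|\tau|\leq1+s$.

By (E) and the second part of Definition \ref{def:plug}, we can change $\alpha$ in the interior of $N_0$ so that it is defined on all of $N^+$, with $d\alpha$ of maximal rank. We extend $R$ accordingly, with $R=\partial_\tau$ outside $N_0$.

Outside $N_0$, replace $h$ by a function with positive $\tau$-derivative that has the sign of $\tau$, is unchanged near the outer edge of the coordinate region, and equals $k^{-2}\sinh2\tau$ on $N_3\sm N_0$. We keep the name $h$. This only reparametrizes the flow lines, so in the coordinates $(x,h,t)$ the symplectic form is still the fixed form $d\alpha+dh\wedge dt$.

Fix a function $\beta(x)\in[-1,1]$ equal to $-1$ on $P^3_\pm$ and to $1$ on $\Gamma\times[4,5]$, depending only on the collar coordinate. Fix a function $b$ equal to $0$ on $N_2$ and to $1$ outside $N_3$. Outside $N_0$, define $\varepsilon$, $\phi$, $r$ and $w$ by
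$$\varepsilon=k^\beta,\qquad kh=\varepsilon\sinh2\phi,\qquad r=2\varepsilon\cosh2\phi,\qquad w=b\sqrt\varepsilon\,\big(e^{\phi+it},e^{-\phi-it}\big)\in\C^2.$$
On $N_0$ put $r=0$ and $w=0$. On $N_3\sm N_0$ we have $\phi=\tau$ and $r=O(1/k)$. Outside $N_3$, the map $w$ sends each cylinder $\{x=\text{const}\}$ into the conic $w_1w_2=\varepsilon$, and $|w|^2=r$.

Let $\nabla$ be the connection on $L^k$ with connection form
\begin{equation}\label{eq:connection}
k\alpha+kb^2h\,dt=k\alpha+w^*\lambda_{st}
\end{equation}
on this region, and induced by the plugged form elsewhere. Let $-i\kappa$ be its curvature. The form $\kappa$ is closed and defined on all of $M$.

We now define $\zeta$. Fix a $1$-form $\gamma_0$ on $N_3$ with $\gamma_0(R)>0$, equal to $d\tau$ outside $N_0$. Fix a $1$-form $\gamma$ supported in $N_2$, with $\gamma(R)\geq0$ everywhere and $\gamma(R)>0$ on $N_1$. Put
$$\vartheta=\gamma_0+k^{1/8}\gamma\ \text{ on }N_3,\qquad\vartheta=d\phi\ \text{ outside }N_3.$$
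Let $\cU=S^1\times\big(N_0\cup\{x\in P^4_\pm,\ |h|\leq h_0\}\big)$. In the coordinate region we have $r\geq k/C$ off the interior of $\cU$. Take a fixed cut-off function $\chi(x,h)$, equal to $1$ on $\cU$ and vanishing near the outer edge of the coordinate region, and set
$$\zeta=\chi\,(\vartheta+i\,dt).$$

Finally we choose an almost complex structure $J$ and a metric $g$. Let $\vartheta_0$ be $\vartheta$ on $N_3$ and $k\,dh/r$ on the rest of $\cU$. Over $\cU$, split $TM=\xi\oplus\Pi$, where
$$\xi=\ker\vartheta_0\cap\ker dt,\qquad\Pi=\la R,\partial_t\ra.$$
On $\xi\cong TN^+/\la R\ra$, let $J$ be a fixed complex structure compatible with $d\alpha$, which outside $N_0$ is pulled back from $P^5_\pm$. On $\Pi$, define $J$ so that $\vartheta_0+i\,dt$ has type $(1,0)$. Put
$$g=k\,d\alpha(\cdot,J\cdot)+(1+r)(\vartheta_0^2+dt^2).$$
Outside $S^1\times N_3$, the structure $J$ is compatible with $\kappa$. Near $\partial\cU$ it stays in a fixed compact family, and its derivatives are bounded by powers of $\log k$. Extend it over $M$ with the same properties, and put $g=\kappa(\cdot,J\cdot)$ outside $\cU$. The jump of $g$ along $\partial\cU$ is of relative size $O(1/k)$ and plays no role.

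From now on, norms are taken with $g$, and $o(1)$ denotes a quantity bounded uniformly by a negative power of $k$. A $1$-form that vanishes on $\Pi$ and is bounded in a fixed metric has norm $O(k^{-1/2})$. In particular $|d\log\varepsilon|=O(k^{-1/2}\log k)$.

\begin{lemma}\label{lemma:neck}
On $\cU$ we have
$$\zeta=\vartheta_0+i\,dt+o(1),\qquad\kappa=k\,d\alpha+r\,\vartheta_0\wedge dt+o(1).$$
Outside $\cU$, and wherever $r\geq\sqrt k/2$, we have $\zeta=o(1)$. Where $r\leq9\sqrt k$, we have
$$dw=(w_1,-w_2)(\vartheta_0+i\,dt)+o(1).$$
\end{lemma}

\begin{proof}
On $N_3$, all of $r$, $w$, $dw$ and $k\,d(b^2h)$ are $o(1)$. Outside $N_3$ we have
$$d\phi=\frac{k\,dh}{r}-\frac{kh}{r}\,d\log\varepsilon,\qquad|kh|\leq r.$$
Also $dw_1=w_1(d\phi+i\,dt+\frac12d\log\varepsilon)$, with a similar formula for $w_2$, and $|w|\leq3k^{1/4}$ in the last statement. The estimates follow, since $\vartheta_0$ and $dt$ have norm $(1+r)^{-1/2}$.
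\end{proof}

\subsection{Peak sections}

On $\C^l$, with the connection $d-i\lambda_{st}$, the section $e^{-|y|^2/4}$ is holomorphic. Let $G(y)$ be this section, cut off between the radii $\frac12\log k$ and $\log k$. Let $G_{y_0}$ be its translate to $y_0$, multiplied by the phase that preserves the connection. For each $\nabla_j=\nabla-i\Ima(\nu_j\zeta)$ we use two families of sections.

\emph{Sections of the first kind.} Take a maximal $1$-separated set of points in the union of $M\sm\cU$ and $\{r\geq\sqrt k\}$. Where $r\geq\sqrt k/2$, we have $|d\log r|\leq2/\sqrt r+o(1)=o(1)$, and the circles have length at least $2\pi\sqrt r$. So each of these points has a Darboux chart $y$ for $\kappa$, of radius $\log k$, in which $J$ is standard up to $o(1)$. In the radial gauge, take the sections $G(y)$ and $y_iG(y)$. Since $\zeta=o(1)$ on their supports, we use the same sections for every $j$.

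\emph{Sections of the second kind.} Fix a partition of unity $\{\chi_\iota\}$ on the union of $N_0$ and the coordinate region, subordinate to flow boxes of $R$ and invariant under $R$ outside $N_1$. For this, take a function $\chi_c(x)$ supported in $\Gamma\times(0,5]$ and equal to $1$ on $\Gamma\times[1,5]$. Take the two functions $(1-\chi_c)\,u(\pm\tau)$, where $u$ rises from $0$ to $1$ on $(1,2)$. What remains is supported in $N_1$, and we divide it among finitely many small flow boxes in $N_2$.

In the box of $\chi_\iota$, with coordinates $(x,\tau)$, let $x_0$ run through a maximal $k^{-1/2}$-separated set of the base. In a Darboux chart about $x_0$, write $y=\sqrt k\,(x-x_0)$ in complex coordinates that are unitary for $J$ at $(x_0,\tau)$ and depend smoothly on $\tau$. Use a gauge in which $k\alpha$ is the radial primitive in $x-x_0$. For each $\tau$ this is the standard primitive in $y$. Let $w_0$ run through the points of $\Z[i]^2$ with $|w_0|\leq2k^{1/4}$. We take the sections
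\begin{equation}\label{eq:peak}
e^{i(jt+j^2f)}\,\chi_\iota\;p\;G(y)\,G_{w_0}(w),
\end{equation}
where $p$ is $1$ or a coordinate of $y$ or of $w-w_0$. The function $f$ is $\phi+k^{1/8}\int\gamma(R)\,d\tau$ in the three large boxes, and $\int\vartheta(R)\,d\tau$ in the small ones. These sections are supported in $\cU\cap\{r\leq9\sqrt k\}$.

We call a section \emph{admissible} for $\nabla_j$ if it is a linear combination of the sections of both kinds, with coefficients of modulus at most $2$.

\begin{lemma}\label{lemma:holomorphic}
If $z$ is admissible for $\nabla_j$, then $z$ and $\nabla_jz$ are bounded, and $\nabla_jz$ has type $(1,0)$ up to $o(1)$. On $\cU$, the restriction of $\nabla_jz$ to $\Pi$ has norm at most $C\sqrt r+o(1)$.
\end{lemma}

\begin{proof}
For sections of the first kind this is the usual estimate of \cite{Don96}. Consider \eqref{eq:peak}. The form $df-\vartheta$ vanishes on $\Pi$ and is $O(k^{1/8})$ in a fixed metric, so it is $o(1)$. Since $\Ima(\nu_j\zeta)=j\,dt+j^2\vartheta$ on $\cU$, the first factor converts $\nabla_j$ into $\nabla$ up to $o(1)$.

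By \eqref{eq:connection}, the covariant derivative of the other factors has three parts. The derivative in $x$ vanishes on $\Pi$, and is complex linear up to $o(1)$; the $x$-derivative of $\chi_\iota$ is itself $o(1)$. The derivative through $w$ is described by Lemma \ref{lemma:neck}. The third part comes from the dependence of $\chi_\iota$ and of the unitary coordinates on $\tau$. It is a bounded multiple of $d\tau$ and is supported over $N_1$. There $\vartheta(R)\geq k^{1/8}/C$, so $d\tau=o(1)$.

The bounds sum because of the Gaussian decay. At any point the number of non-zero sections is at most a power of $\log k$, so the errors sum to $o(1)$.
\end{proof}

\subsection{Transversality}

Let $\Delta_l\subset(\C\oplus\C^l)^q$ be the set of tuples $(z_j,u_j)$ for which the $u_j$ with $z_j=0$ are linearly dependent. The condition $z_j=0$ for $j\in I$ has complex codimension $|I|$. For $|I|\leq l+1$, the dependence of the corresponding $u_j$ has codimension $l-|I|+1$. So $\Delta_l$ is an algebraic set of complex codimension $l+1$. A generic family with at most $2l+1$ real parameters avoids it, and the next lemma makes this uniform.

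\begin{lemma}\label{lemma:local}
Suppose we are given finitely many cells $K\subset[0,1]^{2l+1}$, finitely many indices $\sigma$, numbers $d(K,\sigma)\in[0,\infty]$, and maps $F_K,F_{K,\sigma}:K\to(\C\oplus\C^l)^q$, with the following properties.
\begin{enumerate}
\item The supremum and the Lipschitz constant of $F_K$ are at most $C$. Those of $F_{K,\sigma}$ are at most $Ce^{-d(K,\sigma)}$.
\item For each $K$, at most $C(1+D)^C$ indices $\sigma$ have $d(K,\sigma)\leq D$. The same holds with the roles of $K$ and $\sigma$ exchanged.
\item At each point of $K$, some $q(l+1)$ of the vectors $F_{K,\sigma}$ with $d(K,\sigma)\leq C$ have a determinant of modulus at least $1/C$.
\end{enumerate}
Then, for each $\delta\in(0,1]$, there are $s>0$, depending only on $\delta,C,l,q$, and coefficients $|c_\sigma|\leq\delta$, such that $F_K+\sum c_\sigma F_{K,\sigma}$ stays at distance at least $s$ from $\Delta_l$ on every cell.
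\end{lemma}

\begin{proof}
Choose the $c_\sigma$ independently and uniformly in the disc of radius $\delta$. By the first two properties, there is $D=O(\log(1/s))$ such that the terms with $d(K,\sigma)>D$ contribute at most $s$. Let $\mathcal E_K$ be the event that the sum without these terms comes within $2s$ of $\Delta_l$ somewhere on $K$.

The truncated sum is uniformly bounded and Lipschitz. If $\mathcal E_K$ occurs, the sum is therefore within $O(s)$ of $\Delta_l$ at one of the $O(s^{-2l-1})$ points of an $s$-net of $K$. By the third property, its value at a given point has a bounded probability density. In a bounded set, the $O(s)$-neighbourhood of $\Delta_l$ has volume $O(s^{2l+2})$ \cite{Won93}. Hence $\mathcal E_K$ has probability $O(s)$.

By the second property, $\mathcal E_K$ shares variables with at most $O(D^{2C})$ of the other events. The Lov\'asz local lemma \cite{EL75} says that if each event has probability at most $P$ and is independent of all but at most $Q\geq1$ others, and $4PQ\leq1$, then with positive probability none of them occurs. This applies for small $s$.
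\end{proof}

We measure the distance of a jet to $\Delta_l$ in unitary frames, taking the $(1,0)$-parts of the derivatives. The distance does not depend on the frames.

\begin{proposition}\label{prop:transverse}
There are $s,r_1>0$ such that, for all large $k$, there are sections $z_j$ admissible for $\nabla_j$ with the following properties. On $\cU\cap\{r\leq r_1\}$, the tuple $(z_j,\nabla_jz_j|_\xi)$ is at distance at least $s$ from $\Delta_{m-1}$. On the rest of $M$, the tuple $(z_j,\nabla_jz_j)$ is at distance at least $s$ from $\Delta_m$.
\end{proposition}

\begin{proof}
We apply Lemma \ref{lemma:local} twice. The indices $\sigma$ are the peak sections for all the $\nabla_j$, and $F_{K,\sigma}$ is the jet of $\sigma$, placed in the $j$-th factor. The number $d(K,\sigma)$ is the distance from $K$ to the centre of $\sigma$, in the coordinates $y$ for the first kind and $(y,w)$ for the second. It is infinite if $K$ misses the support of $\sigma$.

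Over a cell we use the gauge of one chart or flow box containing it, including the first factor of \eqref{eq:peak}. In this gauge, each peak section is a Gaussian times a polynomial, cut-off functions and a phase. On the cells chosen below, the first two derivatives of the phase grow at most polynomially with $d(K,\sigma)$, and those of $y$ and $w$ are bounded. This gives the first hypothesis of the lemma.

\emph{Step 1.} Consider the $(2m-1)$-dimensional set
$$\cA=\{t=0\}\cap\big(N_3\cup\{|\phi|\leq4,\ \varepsilon\leq1\}\big),$$
on which $w$ is bounded. Cover it by cells of fixed size in the coordinates $(\sqrt k\,x,\tau)$ of the flow boxes, using $\phi$ in place of $\tau$ outside $N_0$. Take derivatives along $\xi$, so that $l=m-1$ and the cells have dimension $2l+1$.

The second hypothesis holds because there are finitely many boxes, and a bounded number of cells over each point of the base of a box. At any point, some $\chi_\iota$ is at least $1/C$. The sections \eqref{eq:peak} with this $\iota$, with $x_0$ nearest to the point, with $w_0=0$, and with $p=1,y_1,\dots,y_{m-1}$, give the third hypothesis. We obtain sections with coefficients at most $1$ whose jets along $\xi$ are at distance at least $s_1$ from $\Delta_{m-1}$ on $\cA$, where $s_1>0$ is fixed.

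\emph{Step 2.} Take a point of $\cU$ with $r\leq r_1\leq1$. Move it into $\cA$ by setting $t=0$ and, if it lies outside $N_3$ and $|\phi|>4$, by decreasing $|\phi|$ to $4$. Along this motion $|w|\leq\sqrt{r_1}+o(1)$. In \eqref{eq:peak}, only $w$ changes, apart from a phase that is common to all the sections for a given $j$. By Lemma \ref{lemma:neck}, $dw|_\xi=o(1)$. So, for any admissible sections, the distance of the jets along $\xi$ to $\Delta_{m-1}$ changes by at most $C\sqrt{r_1}+o(1)$. Fix $r_1$ with $C\sqrt{r_1}\leq s_1/4$.

\emph{Step 3.} Cover the rest of $M$ by cells of fixed size for $g$, take the full derivative, and put $l=m$. Let $F_K$ be the jet of the sections from Step 1. The constants may now depend on $r_1$.

Where $r\geq\sqrt k$, and outside $\cU$, the sections of the first kind give the third hypothesis. Where $r_1\leq r\leq\sqrt k$, Lemma \ref{lemma:neck} shows that $(y,w)$ is an immersion whose derivative is bounded below and is complex linear up to $o(1)$. So the sections \eqref{eq:peak} with $x_0$ and $w_0$ nearest to the point give the third hypothesis there. The same lower bound gives the second hypothesis, since the conics $w_1w_2=\varepsilon$ have uniformly quadratic area growth.

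Apply Lemma \ref{lemma:local} with a fixed $\delta$ so small that the jets on $\cA$ move by at most $s_1/4$. The resulting sections are admissible and have the second property. By Step 2 they also have the first.
\end{proof}

\subsection{The existence theorems}

\begin{proposition}\label{prop:plug-to-Bn}
A closed manifold of dimension $n=2m\geq4$ with a plugged form admits a $B_n$-generalized complex structure. There are $m+3$ submanifolds of codimension $2$, with normal crossings, such that the type at a point is the number of them that contain it.
\end{proposition}

\begin{proof}
Take the sections $z_j$ of Proposition \ref{prop:transverse}. By Lemma \ref{lemma:holomorphic}, for large $k$ their zero sets are submanifolds of codimension $2$ with normal crossings. Define $\rho$ by \eqref{eq:rho}, with $u_j=\nabla_jz_j$. We claim that $\la\rho,\bar\rho\ra$ vanishes nowhere for large $k$.

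Otherwise it vanishes at points $p_k$, for a sequence $k\to\infty$. In unitary frames at $p_k$, the data $(z_j,u_j,\zeta,\kappa)$ are bounded, so we may assume that they converge. Since $\rho$ is a polynomial in the data, $\la\rho,\bar\rho\ra=0$ in the limit.

By Lemmas \ref{lemma:neck} and \ref{lemma:holomorphic}, the limits of $u_j$ and $\zeta$ have type $(1,0)$, and that of $\kappa$ is a semipositive $(1,1)$-form. By Proposition \ref{prop:transverse}, the limits $u_j$ with $z_j=0$ are independent. Passing to a subsequence, the limit of $\kappa$ is positive unless $p_k\in\cU$ and $r(p_k)\to0$. In that case its kernel is $\Pi$. All the $u_j$ vanish on $\Pi$ by Lemma \ref{lemma:holomorphic}, while $\zeta=\vartheta_0+i\,dt$ does not. In both cases we contradict Lemma \ref{lemma:positive}.

Proposition \ref{prop:criterion} now applies. At a point where exactly the $z_j$ with $j\in I$ vanish, the lowest component of $\rho$ is a non-zero multiple of $\psi(\ell_I)u_I$, so the type is $|I|$.
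\end{proof}

Together with Theorem \ref{theo:plugged}, this proves our main result.

\begin{theorem}\label{theo:main}
Let $M$ be a closed connected almost complex manifold of dimension $n=2m\geq6$, with a class $a\in H^2(M,\R)$ such that $a^m>0$. Then $M$ admits a $B_n$-generalized complex structure, which has type $0$ off a normal crossing divisor.
\end{theorem}

In dimension four we obtain the following.

\begin{theorem}\label{theo:four}
Let $M$ be a closed connected almost complex $4$-manifold whose intersection form is indefinite of rank at least $3$. Then $M$ admits a $B_4$-generalized complex structure, which has type $0$ off a normal crossing divisor. The same holds, whatever the intersection form, if some almost complex structure and some surface satisfy \eqref{eq:adjunction}.
\end{theorem}

\begin{proof}
The second statement follows from Propositions \ref{prop:four} and \ref{prop:plug-to-Bn}. We reduce the first to it.

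By Wu's theorem, any integral lift of $w_2(M)$ with square $2\chi(M)+3\sigma(M)$ is the first Chern class of an almost complex structure. If $c$ is one such class, then so is $c+2v$ whenever $v^2+c\cdot v=0$. This equation has infinitely many solutions modulo torsion. Indeed, an indefinite unimodular lattice has a non-zero vector $e$ with $e^2=0$. If $c\cdot e=0$, all multiples of $e$ are solutions. Otherwise, since the rank is at least $3$, there is a vector $u$ orthogonal to $e$ and independent of it. For each multiple $l$ of $c\cdot e$, there is then an integer $l'$ such that $lu+l'e$ is a solution.

Choose connected embedded surfaces of positive self-intersection that span $H_2(M,\R)$. The infinitely many Chern classes are unbounded on one of them, say $F$. Reversing the orientation of $F$ if necessary, we can make $c_1(J)\cdot F$ as negative as we like, and \eqref{eq:adjunction} holds.
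\end{proof}

\begin{remark}
Theorem \ref{theo:four} applies, for instance, to the connected sum of three K3 surfaces. It also applies to the connected sum of $p\geq2$ copies of $S^2\times S^2$ and $l$ copies of $S^1\times S^3$ whenever $p+l$ is odd, and so to manifolds with arbitrarily negative Euler characteristic.
\end{remark}

\begin{remark}
The odd part of $\rho$ is essential to the proof. If $\eta=0$, then $\psi(\ell_I)=0$ for $|I|$ odd, and Lemma \ref{lemma:positive} fails. We therefore make no claim about ordinary generalized complex structures. The condition $a^m>0$ is not necessary for existence, as the complex manifolds $S^1\times S^{2m-1}$ show. We do not know whether it can be dropped from Theorem \ref{theo:main}.
\end{remark}

\end{document}
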